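\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
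\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Eigenvalues of growing index of the Anderson Hamiltonian with white noise potential in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic law of the $n$-th Dirichlet eigenvalue of the white noise Anderson Hamiltonian on a square of side $L$, uniformly over all $n=O(L^2)$. The fluctuations have order $n^{-1/2}$ and are Gaussian as soon as $n\to\infty$. Almost surely, the eigenvalue is asymptotic to $\chi\log(L/\sqrt n)$ whenever $n=o(L^2)$, where $\chi$ is the Ladyzhenskaya constant. It is almost surely deterministic up to an additive $o(1)$ once $n\gg\log\log L$, and this threshold is sharp.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\xi$ be white noise on $\R^2$ and let $\lambda_1(L)\ge\lambda_2(L)\ge\cdots$ be the eigenvalues of the renormalised operator $\Delta+\xi$ on $Q_L=(0,L)^2$ with Dirichlet boundary conditions. Chouk and van Zuijlen \cite{CvZ} proved that for each fixed $n$
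\begin{equation}\label{eq:CvZ}
\lambda_n(L)/\log L\to\chi\qquad\text{a.s.},
\end{equation}
where $\chi$ is the best constant in $\|f\|_{L^4}^4\le\chi\|\nabla f\|_{L^2}^2\|f\|_{L^2}^2$ on $\R^2$. Here we let the index depend on $L$. We show that almost surely
\[
\frac{\lambda_n(L)}{\log(L/\sqrt n)}\to\chi\qquad\text{as }L^2/n\to\infty,
\]
and that uniformly in $1\le n\le AL^2$, for any $A$, the law of $\lambda_n(L)$ is close in Kolmogorov distance to that of
\[
N^{-1}(\alpha)-\frac{\fa(\alpha)}{\sqrt n}-\fs(\alpha)\log\frac{\Gamma_n}{n},\qquad\alpha=\frac n{L^2}.
\]
In this formula $N$ is the integrated density of states and $\Gamma_n$ is a sum of $n$ independent standard exponential variables. The functions $\fa$ and $\fs$ are continuous on $[0,\infty)$, with $\fa(0)=0$ and $\fs(0)=\chi/2$. The range $n=O(L^2)$ contains all eigenvalues above any fixed energy.

\subsection{Main challenge and literature}

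The operator was first constructed, on the torus, by Allez and Chouk \cite{AC}. Hsu and Labb\'e \cite{HsL} extended \eqref{eq:CvZ} to dimensions $d\le3$, again for fixed $n$. They conjectured Poisson statistics for the extreme eigenvalues, which Dumaz and Labb\'e \cite{DL} had proved for $d=1$. Matsuda \cite{Ma} and Matsuda and van Zuijlen \cite{MvZ} constructed $N$ and found the logarithmic asymptotics of its tail. This is a law of large numbers for the eigenvalue counting function at a fixed energy. Our subject is the whole range between these two regimes, together with the fluctuations. For fixed $n$ our formula gives the marginal laws predicted in \cite{HsL}, with a centring expressed through $N$. For random matrices, Gaussian fluctuations of individual eigenvalues go back to Gustavsson \cite{Gu}.

For the Anderson model on $\Z^d$, central limit theorems are known for polynomial test functions \cite{GW} and, under localisation, on mesoscopic scales \cite{Gr}. Closest to our result at bounded energies is the work of Su \cite{Su} on the fluctuations of the counting function of the planar lattice model. It rests on a refined Efron--Stein inequality, and uses that changing one potential value or cutting one edge is a perturbation of bounded rank. Such rank bounds fail in the continuum. In addition, we need the counting function at energies that diverge with $L$ at an arbitrary speed.

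The main difficulty is to show that the local density of states at a sharp energy, after a slight resampling of the noise, depends little on distant regions. We do this without proving localisation. Adding a Cauchy multiple of a function $h\ge0$ to the potential has the same effect on the averaged resolvent as adding the absorbing potential $-\ii h$; this is Lloyd's observation \cite{Ll}. If $\|h\|_{L^2}$ is small, the addition hardly changes the law of the noise. In the plane such an $h$ can still have a large integral along every ray, and then it screens off the exterior. The use of this feature of dimension two is in the spirit of Mermin and Wagner \cite{MW} and of Aizenman and Wehr \cite{AW}.

We also use the exponential transform of Hairer and Labb\'e \cite{HaL}, spectral averaging as in Combes and Hislop \cite{CH}, and the inequalities of Ehrhard \cite{Eh} and of van den Berg--Kesten--Reimer \cite{Re}. We do not treat indices $n\gg L^2$ or dimension three.

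\subsection{Outline}

Section~\ref{sec:main} states two theorems on the counting function and then the main theorems, which are deduced from them in Section~\ref{sec:deduce}. Section~\ref{sec:op} defines the operator, and Section~\ref{sec:dos} bounds its local density of states. The screening argument is in Section~\ref{sec:loc}, and the effect of the boundary is studied in Section~\ref{sec:bdry}. Sections~\ref{sec:bulk} and~\ref{sec:edge} prove the two theorems on the counting function.

\subsection{Notation}

On $\R^2$, $|x|$ is the maximum norm and $|x|_2$ the Euclidean norm. We write $\|\cdot\|$ and $\|\cdot\|_B$ for the norms of $L^2(\R^2)$ and $L^2(B)$. Inner products are antilinear in the first argument, and functions are extended by zero. A \emph{domain} is a bounded open set whose boundary has measure zero. We put $\langle E\rangle=1+|E|$.

For $y\in\Z^2$ let $B_y=y+(-1,1)^2$, and write $y'\sim y$ if $|y-y'|\le1$. Fix $\theta\in C_c^\infty((-\frac34,\frac34)^2;[0,1])$ whose translates $\theta_y=\theta(\cdot-y)$ satisfy $\sum_y\theta_y^2=1$. Then $\theta=1$ on $[-\frac14,\frac14]^2$ and $\|u\|_{B_y}^2\le\sum_{y'\sim y}\|\theta_{y'}u\|^2$. We set
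\[
|u|_y=\|\theta_yu\|_{H^{3/4}(\R^2)}.
\]
The constants $c,C>0$ may change from line to line. Error terms as $E\to\infty$ are uniform in all other parameters.

\section{Main results}\label{sec:main}

Put $\kappa=2/\chi$. We take the following tail bounds from the literature.

\begin{theorem}[{\cite[Theorems 2.6 and 2.7]{CvZ}, \cite[Theorem 2]{HsL}}]\label{thm:tail}
For every $\delta>0$, all sufficiently large $E$ and all $L\ge1$,
\[
1-\exp\big(-L^2e^{-(\kappa+\delta)E}\big)\le\P(\lambda_1(L)>E)\le L^2e^{-(\kappa-\delta)E}.
\]
\end{theorem}

Define
\[
\cN_L(E)=\#\{j:\lambda_j(L)>E\},\qquad m_L(E)=\E\cN_L(E),\qquad N(E)=\lim_{L\to\infty}\frac{m_L(E)}{L^2}.
\]
The limit exists and equals $\sup_{L\ge1}m_L(E)/L^2$, because $m_L\ge\lfloor L/\ell\rfloor^2m_\ell$ by domain monotonicity. It is finite by Lemma~\ref{lem:count}. The next two theorems describe $\cN_L$ at bounded and at large energies.

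\begin{theorem}\label{thm:bulk}
$N$ is continuously differentiable and $N'<0$. There are continuous functions $v>0$ and $N_\partial\ge0$ on $\R$ such that, locally uniformly as $L\to\infty$,
\[
m_L=L^2N-LN_\partial+o(L),\qquad L^{-2}m_L'\to N',\qquad L^{-2}\Var\cN_L\to v.
\]
If $E_L\to E\in\R$, then $(\cN_L(E_L)-m_L(E_L))/L$ converges in law to a centred Gaussian variable with variance $v(E)$.
\end{theorem}

\begin{theorem}\label{thm:edge}
The following hold as $E\to\infty$.
\begin{enumerate}
\item $N(E)=e^{-\kappa E+o(E)}$, $-N'(E)\sim\kappa N(E)$ and $v(E)\sim N(E)$.
\item For all $L\ge1$, $0\le L^2N(E)-m_L(E)\le Le^{-\kappa E+o(E)}$.
\item For all $L\ge e^{\kappa E/20}$ there is a binomial variable $S\le\cN_L(E)$, with success probability $o(1)$, such that
\[
\E S\sim m_L(E)\sim L^2N(E),\qquad\Var(\cN_L(E)-S)\le e^{-cE}L^2N(E).
\]
\end{enumerate}
\end{theorem}

As $N\ge m_1$ and $m_1(E)\to\infty$ for $E\to-\infty$, the function $N$ is a decreasing bijection from $\R$ to $(0,\infty)$. Our first main theorem extends and sharpens \eqref{eq:CvZ}.

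\begin{theorem}\label{thm:as}
\begin{enumerate}
\item Almost surely, $\lambda_n(L)/\log(L/\sqrt n)\to\chi$ as $L^2/n\to\infty$, jointly in $n$ and $L$.
\item If $n_L/\log\log L\to\infty$, then almost surely, for every $A>0$,
\[
\lim_{L\to\infty}\ \max_{n_L\le n\le AL^2}\big|\lambda_n(L)-N^{-1}(n/L^2)\big|=0.
\]
\item If $n_L=\lceil A\log\log L\rceil$ with $A>0$, then almost surely
\[
\limsup_{L\to\infty}\big(\lambda_{n_L}(L)-N^{-1}(n_L/L^2)\big)>0.
\]
\end{enumerate}
\end{theorem}

For $\alpha>0$ and $E=N^{-1}(\alpha)$ put
\[
\fa(\alpha)=\frac{\sqrt\alpha\,N_\partial(E)}{|N'(E)|},\qquad\fs(\alpha)=\frac{\sqrt{\alpha\,v(E)}}{|N'(E)|}.
\]
By Theorem~\ref{thm:edge}(a) and (b), these functions extend continuously to $0$ with $\fa(0)=0$ and $\fs(0)=\chi/2$. Let $d_K$ denote the supremum distance between distribution functions.

\begin{theorem}\label{thm:law}
For every $A>0$,
\[
\lim_{L\to\infty}\ \max_{1\le n\le AL^2}d_K\Big(\lambda_n(L),\ N^{-1}\big(\tfrac n{L^2}\big)-\frac{\fa(n/L^2)}{\sqrt n}-\fs\big(\tfrac n{L^2}\big)\log\frac{\Gamma_n}n\Big)=0.
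\]
In particular, if $n\to\infty$ and $n/L^2\to\alpha\in[0,\infty)$, then $\sqrt n\,(\lambda_n(L)-N^{-1}(n/L^2))$ converges in law to a Gaussian variable with mean $-\fa(\alpha)$ and variance $\fs(\alpha)^2$. For $1\ll n\ll L^2$ the limit is centred and has variance $\chi^2/4$.
\end{theorem}

\begin{remark}
The theorem in \cite{CvZ} allows a coupling constant $\beta>0$ and nested translates of the squares. By scaling, $\Delta+\beta\xi$ on $Q_L$ is, up to an additive constant, $\beta^2$ times the operator on $Q_{\beta L}$ built from the white noise $\beta^{-1}\xi(\cdot/\beta)$. So our results transfer, and the limit in Theorem~\ref{thm:as}(a) becomes $\beta^2\chi$. The proofs of Theorem~\ref{thm:as}(a) and (b) use only the law of each $\cN_L$ and monotonicity in $L$. They therefore apply to nested translates too.
\end{remark}

\section{Proof of Theorem \ref{thm:as} and Theorem \ref{thm:law}}\label{sec:deduce}

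In this section we assume Theorems~\ref{thm:bulk} and~\ref{thm:edge}. They imply that $\log N$ is bi-Lipschitz on every half-line $[E_0,\infty)$. Note that $\lambda_n(L)>E$ if and only if $\cN_L(E)\ge n$.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
(b) Fix $E_0\in\R$ and $\delta\in(0,1)$. We claim that for some $A_0$, almost surely for all large $L$,
\begin{equation}\label{eq:conc}
e^{-\delta}\le\frac{\cN_L(E)}{L^2N(E)}\le e^\delta\qquad\text{whenever }E\ge E_0\text{ and }L^2N(E)\ge A_0\log\log L.
\end{equation}
The count is monotone in $L$ and $E$, and $\log N$ is Lipschitz. After adjusting $\delta$, $E_0$ and $A_0$, it is thus enough to treat $L=e^{j\delta'}$ with $j\in\mathbb N$, and $E\in\delta'\Z$, for a small $\delta'>0$. For each $j$ this leaves $O(j)$ energies.

Let $E_1$ be a large constant. For $E\le E_1$, Theorem~\ref{thm:bulk} and Chebyshev's inequality bound the probability that \eqref{eq:conc} fails by $CL^{-2}$. For $E>E_1$ we have $L\ge e^{\kappa E/20}$, since $L^2N(E)\ge1$. Apply Chernoff's bound to $S$ and Chebyshev's inequality to $\cN_L(E)-S$. The probability of failure is at most
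\[
2e^{-c\delta^2L^2N(E)}+\frac{Ce^{-cE}}{L^2N(E)}\le2(\log L)^{-c\delta^2A_0}+CL^{-2c'},
\]
where $c'\in(0,1)$ is such that $e^{-cE}\le N(E)^{c'}$. For large $A_0$ this is $O(j^{-3})$, and the Borel--Cantelli lemma gives \eqref{eq:conc}.

Choose $E_0=N^{-1}(e^2A)$. For large $L$ and $n_L\le n\le AL^2$, \eqref{eq:conc} places $\lambda_n(L)$ between the two numbers $N^{-1}(e^{\pm2\delta}n/L^2)$. They differ by at most $C\delta$, with $C$ depending only on $A$. This proves (b).

(a) We have $N^{-1}(n/L^2)\sim\kappa^{-1}\log(L^2/n)=\chi\log(L/\sqrt n)$, so (b) covers $n\ge\log L$. For smaller $n$ use $\lambda_{\lceil\log L\rceil}\le\lambda_n\le\lambda_1$. Here $\limsup\lambda_1(L)/\log L\le\chi$ almost surely, by Theorem~\ref{thm:tail} along $L=2^j$ and monotonicity.

(c) For a small $\delta>0$ let $L_j=\delta^{-j}$ and $n_j=n_{L_j}\sim A\log j$. Define $E_j$ by $L_j^2N(E_j)=(1-\delta)n_j$. The squares $(L_{j-1},L_j)^2\subset Q_{L_j}$ are disjoint. On the $j$-th one, the number of eigenvalues above $E_j$ dominates a binomial variable with success probability $o(1)$ and mean $((1-\delta)^3+o(1))n_j$. By Stirling's formula, for large $j$ this number is at least $n_j$ with probability at least $e^{-C\delta^2n_j}$.

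These events are independent, and their probabilities are not summable if $CA\delta^2<1$. Hence $\lambda_{n_j}(L_j)>E_j$ infinitely often. Finally, $E_j-N^{-1}(n_j/L_j^2)\to-\kappa^{-1}\log(1-\delta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By passing to subsequences we may assume that $n/L^2\to\alpha\in[0,A]$ and that $n$ is constant or diverges. Fix $t\in\R$, put $E_L=N^{-1}(n/L^2)+t/\sqrt n$, and let $\mathcal Z$ be a standard Gaussian variable.

$\bullet$ Let $\alpha>0$ and $E=N^{-1}(\alpha)$. By Theorem~\ref{thm:bulk},
\[
(n-m_L(E_L))/L\to t|N'(E)|/\sqrt\alpha+N_\partial(E),
\]
and hence $\P(\cN_L(E_L)\ge n)\to\P(\fs(\alpha)\mathcal Z-\fa(\alpha)>t)$.

$\bullet$ Let $\alpha=0$. Then $E_L\to\infty$ and $e^{\kappa E_L}\le L^{2+o(1)}$, so all of Theorem~\ref{thm:edge} applies. The error in its part (b) is $LN(E_L)^{1-o(1)}=o(\sqrt n)$. Thus
\[
m_L(E_L)=n\exp\big(-(\kappa+o(1))t/\sqrt n\big)+o(\sqrt n).
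\]
If $n\to\infty$, part (c) shows that $(\cN_L(E_L)-m_L(E_L))/\sqrt n$ converges in law to $\mathcal Z$. Then $\P(\cN_L(E_L)\ge n)\to\P(\mathcal Z/\kappa>t)$. If $n$ is constant, then $\E[\cN_L(E_L)-S]\to0$, so $\cN_L(E_L)$ is asymptotically Poisson with mean $ne^{-\kappa t/\sqrt n}$. Then $\P(\cN_L(E_L)\ge n)\to\P(\Gamma_n<ne^{-\kappa t/\sqrt n})$.

As $n\to\infty$, $-\sqrt n\log(\Gamma_n/n)$ converges in law to $\mathcal Z$. So in each case the two variables in the theorem, centred at $N^{-1}(n/L^2)$ and multiplied by $\sqrt n$, have the same continuous limit law. This implies convergence in $d_K$.
\end{proof}

\section{The operator and local estimates}\label{sec:op}

We use the construction by forms from \cite{MvZ}. Let $G$ be radial, compactly supported, smooth away from $0$, and equal to $-\frac1{2\pi}\log|x|_2$ near $0$. Let $\xi_\epsilon$ be the convolution of $\xi$ with a radial, compactly supported mollifier. Put
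\[
Y_\epsilon=G*\xi_\epsilon,\qquad c_\epsilon=\E|\nabla Y_\epsilon(0)|_2^2,\qquad Z_\epsilon=\Delta Y_\epsilon+\xi_\epsilon+|\nabla Y_\epsilon|_2^2-c_\epsilon.
\]
Along a fixed sequence $\epsilon\downarrow0$, the pair $(Y_\epsilon,Z_\epsilon)$ converges almost surely in $C^{7/8}_{\rm loc}\times C^{-1/8}_{\rm loc}$ to a limit $(Y,Z)$. The local norms of $Y$ have Gaussian tails, and those of $Z$ have all moments \cite{HaL}. For $u=e^Yw$ and $u'=e^Yw'$ set
\[
\cE(u,u')=\int e^{2Y}\nabla\bar w\cdot\nabla w'-\langle e^{2Y}Z,\bar ww'\rangle,\qquad\cE(u)=\cE(u,u).
\]
For a domain $D$, let $-H_D$ be the self-adjoint operator of this form on $e^YH^1_0(D)$. It is real and has compact resolvent. The Dirichlet operators $\Delta+\xi_\epsilon-c_\epsilon$ converge to $H_D$ in norm resolvent sense, and their eigenvalues converge \cite{MvZ}. On squares, $H_D$ is the operator of \cite{CvZ} up to an additive constant \cite{KPvZ}, which affects none of our statements.

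The eigenvalues increase with $D$, and their law is invariant under rigid motions of $D$. The operator $H_D$ is a function of $\xi|_D$. If $f$ is real and locally bounded, then $G*f$ is locally in $C^\gamma$ for all $\gamma<2$. So the set on which $(Y_\epsilon,Z_\epsilon)$ converges is invariant under $\xi\mapsto\xi+f$, and almost surely, for all such $f$,
\begin{equation}\label{eq:shift}
H_D(\xi+f)=H_D(\xi)+f.
\end{equation}
In particular, each eigenvalue is the sum of $\xi(\1_D)/|D|$ and an independent variable, so it has a smooth positive density.

For real Lipschitz $\zeta$, the product rule gives the IMS identity
\begin{equation}\label{eq:IMS}
\cE(\zeta u)=\Re\cE(\zeta^2u,u)+\|u\nabla\zeta\|^2.
\end{equation}
For smooth $\zeta$ it also gives
\[
\cE(\zeta u,u')-\cE(u,\zeta u')=\sum_y\int\nabla\zeta\cdot\big(\theta_y\bar u\,\nabla(\theta_yu')-\theta_yu'\,\nabla(\theta_y\bar u)\big).
\]
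The integrals are pairings of $H^{1/2}$ with $H^{-1/2}$. The identity is immediate for smooth $Y$, and it extends by approximation because $C^{7/8}$ functions are multipliers on $H^{3/4}$. Consequently
\begin{equation}\label{eq:comm}
|\cE(\zeta u,u')-\cE(u,\zeta u')|\le C\sum_y\|\nabla\zeta\|_{C^1(B_y)}|u|_y|u'|_y.
\end{equation}

\begin{lemma}\label{lem:R}
Let $R_y$ be the smallest $R\ge1$ such that $\|u\|_{H^{3/4}}^2\le\cE(u)+R\|u\|^2$ for all $u\in e^YH_0^1(B_y)$. The $R_y$ are identically distributed and have all moments. Each $R_y$ is a function of $\xi|_{B_y}$, and $|R_y(\xi+f)-R_y(\xi)|\le\sup_{B_y}|f|$.
\end{lemma}

\begin{proof}
Only the moments need an argument. Let $\Lambda\ge1$ be a suitable polynomial in the norms of $Y$ and $Z$ near $B_y$ and in $\sup e^{|Y|}$ there. It has all moments. By interpolation and Young's inequality,
\[
\|u\|_{H^{3/4}}^2-\cE(u)\le\Lambda\|w\|_{H^{3/4}}^2-\Lambda^{-1}\|\nabla w\|^2\le C\Lambda^7\|w\|^2\le C\Lambda^8\|u\|^2.\qedhere
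\]
\end{proof}

We call $H=H_D+V$ \emph{admissible} if $V$ is deterministic, real and bounded, with $V\le3$. We write $\cN_H(E)$ for its number of eigenvalues above $E$, and $\cN_D(E)$ if $V=0$. Constants will not depend on $D$ or $V$. Nonzero $V$ are needed only in Section~\ref{sec:bdry}.

\begin{lemma}\label{lem:local}
Let $H$ be admissible, $E\in\R$, and $W$ real and bounded. If $u$ is in the domain of $H$ and $(H-E-\ii W)u=0$ on $B_y$, then
\[
|u|_y^2+\Big(E-\sup_{B_y\cap D}V-R_y\Big)\|\theta_yu\|^2\le C\|u\|_{B_y}^2.
\]
\end{lemma}

\begin{proof}
The equation gives $\Re\cE(\theta_y^2u,u)=\int\theta_y^2(V-E)|u|^2$. Combine this with \eqref{eq:IMS} and the definition of $R_y$.
\end{proof}

For $r\in\{1,\frac12,\frac14,\dots\}$ let $\Pi_r$ average over the dyadic squares of side $r$. Let $\cB_y(r)$ be the family of the $4r^{-2}$ functions $\be=r^{-1}\1_q\theta_y$, where $q\subset B_y$ is such a square. Then $\|\be\|\le1$ and, by the fractional Poincar\'e inequality,
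\begin{equation}\label{eq:poinc}
\|\Pi_r\theta_yu\|^2=\sum_{\be\in\cB_y(r)}|\langle\be,u\rangle|^2,\qquad\|\theta_yu-\Pi_r\theta_yu\|\le Cr^{3/4}|u|_y.
\end{equation}
Fix a large absolute constant $C_1$. Given $E$, let $r_y$ be the largest dyadic number below $c_1/(R_y+|E|)$. If $c_1$ is small enough, \eqref{eq:poinc} yields
\begin{equation}\label{eq:rank}
C_1(R_y+|E|)\|\theta_yu\|^2\le r_y^{-1}\sum_{\be\in\cB_y(r_y)}|\langle\be,u\rangle|^2+\tfrac12|u|_y^2.
\end{equation}

\begin{lemma}\label{lem:count}
If $D$ lies in a square of side $\ell\ge1$, then $\|\cN_D(E)\|_{L^p(\P)}\le C_p\ell^2\langle E\rangle^2$ for all $p<\infty$.
\end{lemma}

\begin{proof}
Let $u$ be in the span of the eigenfunctions with eigenvalue above $E$. Summing \eqref{eq:IMS} over $\zeta=\theta_y$ gives $\sum_y|u|_y^2\le\sum_yC_1(R_y+|E|)\|\theta_yu\|^2$. By \eqref{eq:rank}, $u=0$ if $u$ is orthogonal to every $\cB_y(r_y)$. Hence $\cN_D(E)\le\sum_{y:B_y\cap D\ne\emptyset}4r_y^{-2}$.
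\end{proof}

\section{The local density of states}\label{sec:dos}

Let $H$ be admissible, with eigenvalues $\lambda_j$ and real orthonormal eigenfunctions $\psi_j$. For bounded real $f$, \eqref{eq:shift} and the Cameron--Martin formula allow us to define
\begin{equation}\label{eq:mu}
\mu_H(f;E)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\E\cN_{H+tf}(E)=\E[\xi(f\1_D)\cN_H(E)].
\end{equation}
This is a positive linear functional of $f$ and is continuous in $E$. Moreover $\mu_H(1;E)=-\frac{\mathrm d}{\mathrm dE}\E\cN_H(E)$.

Throughout, $\varphi$ is a smooth probability density supported in $[E-1,E+1]$. \emph{All estimates are uniform in $\varphi$.} Put
\[
\rho_H=\sum_j\varphi(\lambda_j)\psi_j^2,\qquad\nu_y=\sum_j\varphi(\lambda_j)\big(|\psi_j|_y^2+R_y\|\theta_y\psi_j\|^2\big).
\]
Let $\xi'$ be an independent copy of $\xi$. Write $\sigma_s=(1-e^{-2s})^{1/2}$ and $\xi^s=e^{-s}\xi+\sigma_s\xi'$. The Ornstein--Uhlenbeck semigroup is $T_sX=\E[X(\xi^s)\mid\xi]$. For each $y$ we can decompose
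\begin{equation}\label{eq:tau}
\xi^s=\xi^\circ+\tau\1_{B_y},\qquad\tau=\sigma_s\xi'(\1_{B_y})/4,
\end{equation}
where $\tau$ is centred Gaussian with variance $\sigma_s^2/4$ and is independent of $(\xi,\xi^\circ)$.

\begin{lemma}[Spectral averaging]\label{lem:avg}
Let $\be$ be supported in $B_y$ with $\|\be\|\le1$, and let $\Im z>0$. The function $g(t)=\langle\be,(H+t\1_{B_y}-z)^{-1}\be\rangle$ satisfies $\Im g\ge0$ on $\R$ and $\int_\R\Im g\le\pi$. Moreover $\int_\R\langle\be,\varphi(H+t\1_{B_y})\be\rangle\dd t\le1$.
\end{lemma}

\begin{proof}
The function $g$ is bounded and holomorphic on $\{\Im t\le0\}$. There, with $u=(H+t\1_{B_y}-z)^{-1}\be$, we have $\Im g\ge|\Im t|\,\|u\|_{B_y}^2\ge|\Im t|\,|g|^2$. So $|g(-\ii T)|\le1/T$ for $T>0$. Poisson's formula gives $\int T^2(t^2+T^2)^{-1}\Im g(t)\dd t\le\pi$, and we let $T\to\infty$. The last claim follows from Stone's formula and Fatou's lemma.
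\end{proof}

\begin{lemma}\label{lem:wegner}
For all $s>0$ and $y\in\Z^2$, $\|T_s\nu_y\|_{L^4(\P)}\le C\langle E\rangle^4/\sigma_s$. Consequently
\[
\E\nu_y\le C\langle E\rangle^4,\qquad\Big(\E\int_{B_y}(T_s\rho_H)^4\Big)^{1/4}\le C\langle E\rangle^4/\sigma_s.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} at each $y'$ to an eigenfunction with eigenvalue in $[E-1,E+1]$, and sum with the weights $e^{-|y-y'|}$. Neighbouring weights are comparable, so
\[
\sum_{y'}e^{-|y-y'|}\big(|\psi_j|_{y'}^2+R_{y'}\|\theta_{y'}\psi_j\|^2\big)\le\sum_{y'}e^{-|y-y'|}C_1(R_{y'}+|E|)\|\theta_{y'}\psi_j\|^2.
\]
Insert \eqref{eq:rank} and absorb its last term on the left. Since $r_{y'}^{-1}\le Cr_{y'}^3(R_{y'}+|E|)^4$, we obtain
\[
\nu_y\le C\langle E\rangle^4\sum_{y'}e^{-|y-y'|}\sum_{r\text{ dyadic}}r^3\sum_{\be\in\cB_{y'}(r)}R_{y'}^4\langle\be,\varphi(H)\be\rangle.
\]
Use \eqref{eq:tau} at $y'$, and let $\gamma$ be the density of $\tau$. Put $R^\circ=R_{y'}(\xi^\circ)$, so that $|R_{y'}(\xi^s)-R^\circ|\le|\tau|$. We have $\sup_t(R^\circ+|t|)^4\gamma(t)\le C(R^\circ)^4/\sigma_s$. Integrating over $\tau$ with Lemma~\ref{lem:avg} gives
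\[
T_s\big[R_{y'}^4\langle\be,\varphi(H)\be\rangle\big]\le C\sigma_s^{-1}\E[(R^\circ)^4\mid\xi]\le C\sigma_s^{-1}T_s[R_{y'}^4].
\]
As $\sum_rr^3\,\#\cB_{y'}(r)<\infty$, the first claim follows. For the others use $\E\nu_y=\E T_1\nu_y$ and $\|\theta_y^2\rho_H\|_{L^4}\le C\nu_y$. The latter holds because $H^{3/4}(\R^2)\subset L^8$.
\end{proof}

For two admissible operators define
\[
\Delta_y(H,H';E)=\sup_\varphi\ 2\int_0^\infty e^{-2s}\,\E\int\theta_y^2\big(T_s(\rho_H-\rho_{H'})\big)^2\dd x\dd s.
\]
We write $\Delta_y(H;E)$ when the second domain is empty. The square root of $\Delta_y$ satisfies the triangle inequality.

\begin{lemma}\label{lem:var}
\begin{enumerate}
\item $\Var(\cN_H(E)-\cN_{H'}(E))\le\sum_y\Delta_y(H,H';E)$, and $\Delta_y(H;E)\le\E[\cN_H(E-1)^2]$.
\item $\mu_H(\theta_y^2;E)\le C\langle E\rangle^4$. For $|f|\le1$,
\[
|\mu_H(f\theta_y^2;E)-\mu_{H'}(f\theta_y^2;E)|\le\Delta_y(H,H';E)^{1/2}.
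\]
\item Suppose that, for some number $\err>0$ and all $s$ and $\varphi$,
\begin{equation}\label{eq:L1}
\E\int\theta_y^2|T_s(\rho_H-\rho_{H'})|\le C\langle E\rangle^4\sigma_s^{-2}\,\err.
\end{equation}
Then $\Delta_y(H,H';E)\le C\langle E\rangle^8\err^{1/6}$. One may always take $\err=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_H=\int\varphi(E')\cN_H(E')\dd E'$. By first order perturbation theory, its derivative along $\xi+tf$ is $\int f\rho_H$ for bounded $f$. By Lemmas~\ref{lem:local} and~\ref{lem:count}, $F_H$ and $\|\rho_H\|$ have all moments, locally uniformly along these shifts. So $\rho_H$ is the Malliavin derivative of $F_H$. The Wiener chaos expansion and Gaussian integration by parts give
\begin{gather*}
\Var(F_H-F_{H'})=2\int_0^\infty e^{-2s}\E\|T_s(\rho_H-\rho_{H'})\|^2\dd s,\\
\E\int f\rho_H=\int\varphi(E')\mu_H(f;E')\dd E'.
\end{gather*}
We have $0\le F_H\le\cN_H(E-1)$, and $F_H\to\cN_H(E)$ in $L^2(\P)$ as the support of $\varphi$ shrinks to $E$. This proves (a). Part (b) follows in the same limit, from Lemma~\ref{lem:wegner} and from Jensen's inequality together with $\int\theta_y^2=1$.

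For (c), Lemma~\ref{lem:wegner} bounds the left side of \eqref{eq:L1} by $C\langle E\rangle^4$. A geometric mean of the two bounds is $C\langle E\rangle^4\sigma_s^{-1/2}\err^{1/4}$. Now use $\|X\|_2^2\le\|X\|_1^{2/3}\|X\|_4^{4/3}$ for the measure $\P\otimes\theta_y^2\dd x$. The expectation in the definition of $\Delta_y$ is then at most $C\langle E\rangle^8\sigma_s^{-5/3}\err^{1/6}$, and $\sigma_s^{-5/3}$ is integrable at $s=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $E$ there is a $c>0$ such that $\mu_{H_D}(\1_{B_y};E)\ge c$ whenever $B_y\subset D$.
\end{lemma}

\begin{proof}
Write $B=B_y$. Almost surely $K=\1_B(H_D-E)^{-1}\1_B$ exists, and it is compact and self-adjoint. We first bound its norm from below. Let $\psi_*$ be a normalised principal eigenfunction on $y+(-\frac14,\frac14)^2$, with eigenvalue $\lambda_*$, and let $u=(H_D-E)^{-1}\psi_*$. Then $1=-\cE(\psi_*,\theta_yu)-E\langle\psi_*,u\rangle$. The form $\cE+R_y\langle\cdot,\cdot\rangle$ is nonnegative on $e^YH_0^1(B)$. By Cauchy--Schwarz and \eqref{eq:IMS},
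\[
1\le(R_y-\lambda_*)^{1/2}\big((R_y+|E|+C)\|u\|_B^2+\|u\|_B\big)^{1/2}+(R_y+|E|)\|u\|_B.
\]
Hence $\|K\|\ge\|u\|_B\ge1/\Lambda$, for a finite random variable $\Lambda$ whose law does not depend on $D$ or $y$.

Now $E$ is an eigenvalue of $H_D+t\1_B$ exactly when $-1/t$ is an eigenvalue of $K$. Such $t$ are isolated. So the nondecreasing function $t\mapsto\cN_{H_D+t\1_B}(E)$ jumps at some $t$ with $|t|\le\Lambda$.

Write $\xi=\xi^\circ+\tau\1_B$ with $\tau=\xi(\1_B)/4$, and let $k(t)$ be the count for the noise $\xi^\circ+t\1_B$. The function $k$ is independent of $\tau$ and has a jump within distance $|\tau|+\Lambda$ of $0$. Thus $\P(k(T)>k(-T))\ge\frac12$ for some $T$ that does not depend on $D$ or $y$. By \eqref{eq:mu} and the symmetry of $\tau$,
\[
\mu_{H_D}(\1_B;E)=2\E\big[|\tau|\,(k(|\tau|)-k(-|\tau|))\big]\ge\E\big[|\tau|;|\tau|>T\big].\qedhere
\]
\end{proof}

\section{Comparing operators that agree on a large box}\label{sec:loc}

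We say that $H_D+V$ and $H_{D'}+V'$ \emph{agree} on a set $U$ if $D\cap U=D'\cap U$ and $V=V'$ on $D\cap U$.

\begin{theorem}\label{thm:loc}
Let $H$ and $H'$ be admissible and agree on $y+[-b,b]^2$.
\begin{enumerate}
\item For every $E_0$ there is a function $\omega$, with $\omega(b)\to0$ as $b\to\infty$, such that $\Delta_y(H,H';E)\le\omega(b)^2$ for $|E|\le E_0$.
\item If $E$ is large and $b=\lceil E^3\rceil$, then $\Delta_y(H,H';E)\le\exp(-cE\sqrt{\log E})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $y=0$, and we verify \eqref{eq:L1}. Fix a dyadic $r$. Let $\xi^\perp=\xi-\sum_q\xi(\1_q)\1_q$, where $q$ runs through the unit lattice squares. Let $h\ge0$ be a function that depends only on $\xi^\perp$, is constant on unit lattice squares, and vanishes outside a deterministic bounded set. Both $r$ and $h$ are chosen at the end.

\emph{Step 1: reduction to resolvents.} By \eqref{eq:poinc}, replacing each $(\theta\psi_j)^2$ by $(\Pi_r\theta\psi_j)^2$ changes $\theta^2\rho_H$ by at most $Cr^{3/4}\nu_0$ in $L^1(\R^2)$. Hence the left side of \eqref{eq:L1} is at most
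\[
C\langle E\rangle^4r^{3/4}+\sum_{\be\in\cB_0(r)}\E\big|T_s\langle\be,(\varphi(H)-\varphi(H'))\be\rangle\big|.
\]
By Stone's formula, each summand is at most
\[
\sup_z\E\big|T_s\Im\langle\be,((H-z)^{-1}-(H'-z)^{-1})\be\rangle\big|,
\]
where $\Im z>0$ and $|\Re z-E|\le1$.

\emph{Step 2: absorption on $B_0$.} Let $g$ be as in Lemma~\ref{lem:avg}. Then $\Im g(\cdot-\ii\epsilon)=P_\epsilon*\Im g$, where $P_\epsilon$ is the Poisson kernel. The density $\gamma$ of $\tau$ in \eqref{eq:tau} satisfies
\[
\|\gamma-P_\epsilon*\gamma\|_\infty\le C\epsilon\int|k\hat\gamma(k)|\dd k\le C\epsilon\sigma_s^{-2}.
\]
Since $\int\Im g\le\pi$, integration over $\tau$ gives $|T_s\Im(g(0)-g(-\ii\epsilon))|\le C\epsilon\sigma_s^{-2}$. We take $\epsilon=r^3$.

\emph{Step 3: absorption by $h$.} For $\Im t\le0$ let
\[
u_t=(H+th-\ii r^3\1_{B_0}-z)^{-1}\be,\qquad\tilde g(t)=\langle\be,u_t\rangle.
\]
Taking imaginary parts in the equation gives $r^3\|u_t\|_{B_0}^2+|\Im t|\int h|u_t|^2\le|\tilde g(t)|\le\|u_t\|_{B_0}$. With $u=u_{-\ii}$ it follows that
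\begin{equation}\label{eq:apriori}
|\tilde g|\le r^{-3},\qquad\int h|u|^2\le r^{-3}.
\end{equation}
As $\tilde g$ is bounded and holomorphic,
\[
\tilde g(-\ii)=\int_\R\frac{\tilde g(t)}{\pi(1+t^2)}\dd t.
\]
To evaluate $T_s$, condition on $\xi$ and $(\xi')^\perp$. Then $h=h(\xi^s)$ is fixed, and the variables $\xi^s(\1_q)$ are independent Gaussians with variance $\sigma_s^2$. For real $t$, adding $th$ changes their joint law by at most $\min\{1,|t|\|h\|/\sigma_s\}\le(|t|\|h\|/\sigma_s)^{1/2}$ in total variation. By \eqref{eq:shift} and \eqref{eq:apriori},
\[
\E\big|T_s(\tilde g(0)-\tilde g(-\ii))\big|\le Cr^{-3}\sigma_s^{-1/2}\,\E\big[\|h\|^{1/2}\big].
\]
Define $u'$ like $u$, with $H'$ in place of $H$. Steps 1--3 show that \eqref{eq:L1} holds with
\begin{equation}\label{eq:err}
\err=r^{3/4}+r^{-5}\,\E\big[\|h\|^{1/2}\big]+r^{-2}\sup_{z,\be}\E|\langle\be,u-u'\rangle|.
\end{equation}

\emph{Step 4: comparison of $u$ and $u'$.} Let $\zeta\in C_c^\infty((-b,b)^2)$ be real and equal to $1$ on $[-3,3]^2$. Put $a_y=\|\nabla\zeta\|_{C^1(B_y)}$. Test the equation for $u'$ with $\zeta\bar u$ and the equation for $u$ with $\zeta\bar u'$, and subtract. The potential terms cancel, so that $\langle\be,u-u'\rangle=\cE(\bar u,\zeta u')-\cE(\zeta\bar u,u')$. By \eqref{eq:comm},
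\begin{equation}\label{eq:wronski}
|\langle\be,u-u'\rangle|\le C\sum_ya_y\big(|u|_y^2+|u'|_y^2\big).
\end{equation}
Lemma~\ref{lem:local} applies to $u$ and $u'$ at every $y\not\sim0$, in particular wherever $a_y\ne0$.

$\bullet$ \emph{Proof of} (a). Let $\zeta_0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $M$ and $b\ge2\exp(e^{2M})$ take $\zeta(x)=\zeta_0(M^{-1}\log\log|x|_2)$, extended by $1$ near the origin. Then $a_y\le C/(M|y|\log|y|)$, and $a_y=0$ unless $\frac12\exp(e^M)\le|y|\le2\exp(e^{2M})$. Therefore
\[
\sum_ya_y^2\log|y|\le C/M.
\]
Put $R_y^\perp=R_y(\xi^\perp)$, which has all moments by Lemma~\ref{lem:R}, and choose
\[
h=M^{1/4}\sum_ya_y\big(R_y^\perp+\sqrt{\log|y|}\big)\1_{B_y}.
\]
Then $\E\|h\|^2\le CM^{-1/2}$.

With probability tending to $1$ as $M\to\infty$, we have $|\xi(\1_q)|\le3\sqrt{\log|y|}$ for all unit squares $q\subset B_y$ with $a_y\ne0$. On this event, Lemmas~\ref{lem:R} and~\ref{lem:local} give $|u|_y^2\le C(R_y^\perp+\sqrt{\log|y|})\|u\|_{B_y}^2$ for these $y$, with $C$ depending on $E_0$. By \eqref{eq:apriori},
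\[
\sum_ya_y|u|_y^2\le CM^{-1/4}\int h|u|^2\le CM^{-1/4}r^{-3},
\]
and the same holds for $u'$. Off the event we use $|\langle\be,u-u'\rangle|\le2r^{-3}$. So \eqref{eq:err} tends to $0$ if first $M\to\infty$ and then $r\to0$. Lemma~\ref{lem:var}(c) gives (a).

$\bullet$ \emph{Proof of} (b). Let $\delta=\exp(-E\sqrt{\log E})$ and $h=\delta\1_{[-b,b]^2}$, and take $r\in[\delta^{1/20},2\delta^{1/20}]$. The first two terms of \eqref{eq:err} are at most $\delta^c$. By \eqref{eq:apriori}, $\|u\|^2_{[-b,b]^2}\le\delta^{-2}$.

For $1\le j\le E^2/6$ consider the ring of sites $y$ with $\big||y|-3j\lfloor E\rfloor\big|\le\lfloor E\rfloor$. Call it \emph{good} if $R_y\le E/2$ at all its sites. Each ring has $O(E^4)$ sites, so by Lemma~\ref{lem:R} it is good with probability at least $\frac12$. The rings are independent. Hence some ring is good, except on an event of probability at most $e^{-cE^2}$.

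In a good ring Lemma~\ref{lem:local} gives
\[
|u|_y^2+\tfrac E3\|\theta_yu\|^2\le C\max_{y'\sim y}\|\theta_{y'}u\|^2.
\]
By iteration, $|u|_y^2\le\delta^{-2}(C/E)^{E/2}$ whenever $\big||y|-3j\lfloor E\rfloor\big|\le2$, and likewise for $u'$. Apply \eqref{eq:wronski} with a $\zeta$ that falls from $1$ to $0$ between $|x|=3j\lfloor E\rfloor$ and $|x|=3j\lfloor E\rfloor+1$. The last term of \eqref{eq:err} is then at most
\[
Cr^{-2}\big(E^3\delta^{-2}(C/E)^{E/2}+r^{-3}e^{-cE^2}\big)\le\delta.
\]
Lemma~\ref{lem:var}(c) gives (b).
\end{proof}

\begin{corollary}\label{cor:small}
As $E\to\infty$, uniformly over admissible $H$ and $y\in\Z^2$,
\[
\Delta_y(H;E)+\mu_H(\theta_y^2;E)\le e^{-\kappa E+o(E)}.
\]
Moreover $\E\cN_H(E)\le\#\{y:B_y\cap D\ne\emptyset\}\,e^{-\kappa E+o(E)}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:loc}(b) and Lemma~\ref{lem:var}(b), for the first bound we may replace $D$ by its intersection with $y+(-2E^3,2E^3)^2$. By Lemma~\ref{lem:var}(a) and \eqref{eq:mu}, the left side is then at most $\E[X^2+|\xi(\theta_y^2\1_D)|X]$, where $X=\cN_D(E-4)$. All moments of $X$ are polynomially bounded in $E$ by Lemma~\ref{lem:count}. Theorem~\ref{thm:tail} gives $\P(X\ne0)\le e^{-\kappa E+o(E)}$. Now apply H\"older's inequality, with an exponent arbitrarily close to $1$ on $\1_{\{X\ne0\}}$. For the second bound, sum over $y$ and integrate over $[E,\infty)$.
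\end{proof}

\section{The boundary term}\label{sec:bdry}

\begin{theorem}\label{thm:bdry}
The function $(L^2N-m_L)/L$ is nonnegative. For $L\ge1$ it is at most $e^{-\kappa E+o(E)}$ as $E\to\infty$. As $L\to\infty$ it converges locally uniformly to a continuous function $N_\partial$.
\end{theorem}

\begin{proof}
Let $D=Q_{kL}$. Let $\Sigma$ be the union of the segments that cut $D$ into $k^2$ squares of side $L$; its length is $|\Sigma|=2k(k-1)L$. Let $U_a$ be the set of points of $D$ at distance less than $a$ from $\Sigma$. For $T\ge0$ put
\[
H_T=H_D-T\1_{U_3},\qquad H_T'=H_{D\setminus\Sigma}-T\1_{U_3},\qquad d_T=\E[\cN_{H_T}(E)-\cN_{H_T'}(E)]\ge0.
\]
Then $L^2N(E)-m_L(E)=\lim_{k\to\infty}d_0/k^2$.

Let $\zeta$ and $\tilde\zeta$ be the sine and cosine of $\frac\pi2\min\{1,\operatorname{dist}(\cdot,\Sigma)\}$. The map $u\mapsto(\zeta u,\tilde\zeta u)$ is an $L^2$ isometry, and it sends the form domain on $D$ into those on $D\setminus\Sigma$ and $U_1$. By \eqref{eq:IMS}, $\cE(\zeta u)+\cE(\tilde\zeta u)\le\cE(u)+3\|u\|_{U_1}^2$. The min-max principle gives
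\[
\cN_{H_T}(E)\le\cN_{H_T'+3\cdot\1_{U_1}}(E)+\cN_{U_1}(E+T-3).
\]
Taking expectations,
\begin{equation}\label{eq:dT}
d_T\le\int_0^3\mu_{H_T'+t\1_{U_1}}(\1_{U_1};E)\dd t+\E\cN_{U_1}(E+T-3).
\end{equation}
For $T=0$, Corollary~\ref{cor:small} bounds this by $|\Sigma|e^{-\kappa E+o(E)}$. This proves the first two claims.

Now let $|E|\le E_0$. If $B_y$ meets $U_1$, the potential $-T\1_{U_3}+t\1_{U_1}$ is at most $3-T$ on $B_y\cap D$. For the operators in \eqref{eq:dT}, Lemma~\ref{lem:local} then gives $T\int\theta_y^2\rho\le C\sum_{y'\sim y}\nu_{y'}$. By Lemma~\ref{lem:wegner} and Corollary~\ref{cor:small}, $d_T\le C|\Sigma|/T$ for large $T$. On the other hand,
\begin{equation}\label{eq:d0}
d_0-d_T=\int_0^T\big(\mu_{H_t}-\mu_{H_t'}\big)(\1_{U_3};E)\dd t.
\end{equation}

To evaluate this, fix a large $b$. Let $K_t$ and $K_t'$ be the operators with $V=-t\1_{\{|x_1|<3\}}$ on the domains $(-2b,2b)^2$ and $(-2b,2b)^2\setminus\{x_1=0\}$. Define the continuous function
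\[
I_{T,b}(E)=\int_0^T\big(\mu_{K_t}-\mu_{K_t'}\big)(\1_{(-3,3)\times(0,1)};E)\dd t.
\]
Up to a set covered by $Ck^2b$ squares $B_y$, the set $U_3$ is a disjoint union of $|\Sigma|+O(k^2b)$ rectangles of size $6\times1$. Each lies across one segment of $\Sigma$, at distance at least $3b$ from the other segments and from $\partial D$. Around such a rectangle, $H_t$ and $H_t'$ agree with copies of $K_t$ and $K_t'$ moved by a rigid motion. So by Theorem~\ref{thm:loc}(a) and Lemma~\ref{lem:var}(b), the rectangle contributes $I_{T,b}(E)+O(T\omega(b))$ to \eqref{eq:d0}. The remaining set contributes $O(Tk^2b)$.

Divide by $k^2L$ and let $k\to\infty$. This yields
\[
\sup_{|E|\le E_0}\Big|\frac{L^2N(E)-m_L(E)}L-2I_{T,b}(E)\Big|\le C\Big(\frac1T+T\omega(b)+\frac{Tb}L\Big).
\]
Letting $L$, $b$ and $T$ tend to infinity, in this order, shows that $(L^2N-m_L)/L$ is uniformly Cauchy on $[-E_0,E_0]$ and that its limit is continuous.
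\end{proof}

\section{Proof of Theorem \ref{thm:bulk}}\label{sec:bulk}

Let $1\le b\le\ell\le L$ and $k=\lfloor L/\ell\rfloor$. Let $D\subset Q_L$ be the union of the $k^2$ open squares of side $\ell$ that tile $Q_{k\ell}$. Then $\cN_D$ is a sum of $k^2$ independent copies of $\cN_\ell$.

Among the $y$ for which $B_y$ meets $Q_L$, all but $CL^2(b/\ell+\ell/L)$ are such that $H_{Q_L}$ and $H_D$ agree on $y+[-b,b]^2$. Use Theorem~\ref{thm:loc}(a) for these $y$, and the general bounds of Lemma~\ref{lem:var} for the others. For large $b$ we get, uniformly in $|E|\le E_0$,
\begin{equation}\label{eq:tile}
|m_L'(E)-k^2m_\ell'(E)|+\Var(\cN_L(E)-\cN_D(E))\le CL^2\Big(\omega(b)+\frac b\ell+\frac\ell L\Big).
\end{equation}

Let $L$, $\ell$ and $b$ tend to infinity, in this order. It follows that the continuous functions $m_L'/L^2$ and $(\Var\cN_L)^{1/2}/L$ are uniformly Cauchy on $[-E_0,E_0]$. Thus $N\in C^1$, $m_L'/L^2\to N'$, and $\Var\cN_L/L^2$ converges to a continuous function $v$. Lemma~\ref{lem:lower} gives $N'<0$. By \eqref{eq:mu} and Cauchy--Schwarz, $(m_L')^2\le L^2\Var\cN_L$, so $v\ge(N')^2>0$. The expansion of $m_L$ is Theorem~\ref{thm:bdry}.

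Finally let $E_L\to E$. For fixed $\ell$, Lemma~\ref{lem:count} and Lyapunov's central limit theorem show that $(\cN_D(E_L)-\E\cN_D(E_L))/L$ is asymptotically Gaussian with variance $\Var\cN_\ell(E)/\ell^2$. This variance tends to $v(E)$ as $\ell\to\infty$, and \eqref{eq:tile} transfers the limit to $\cN_L(E_L)$.\qed

\section{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

We use tiles that are large enough for Theorem~\ref{thm:loc}(b), but so small that they rarely carry an eigenvalue above $E$. Two lemmas describe a single tile.

\begin{lemma}\label{lem:BK}
For all $\ell>0$ and $E\in\R$, $\P(\lambda_2(\ell)>E)\le\P(\lambda_1(\ell)>E)^2$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_2(\ell)>E$. If one of the first two eigenfunctions changes sign, call it $\psi$. Otherwise we may take both nonnegative. Their product then vanishes by orthogonality, and we let $\psi$ be their difference. In both cases the positive and negative parts satisfy $\cE(\psi_\pm)<-E\|\psi_\pm\|^2$, since $\cE(\psi_+,\psi_-)=0$.

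Approximate $e^{-Y}\psi$ in $H^1_0$ by a real $w\in C_c^\infty(Q_\ell)$. For a good approximation and small $\delta>0$, the functions $e^Y(\pm w-\delta)_+$ satisfy the same strict inequality, and they have disjoint compact supports.

Divide $Q_\ell$ into $4^j$ equal cells. For a set $I$ of cells, let $A_I$ be the event that the operator on the interior of their union has an eigenvalue above $E$. This event depends only on the noise in those cells, and it implies $\lambda_1(\ell)>E$. We have shown that on $\{\lambda_2(\ell)>E\}$, for all large $j$, $A_I\cap A_J$ occurs for some disjoint $I$ and $J$.

Reimer's inequality \cite{Re} states that on a finite product probability space, two events occur on disjoint sets of coordinates with probability at most the product of their probabilities. Approximate the finitely many $A_I$ by events that depend on finite partitions of the cell noises. We obtain
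\[
\P\Big(\bigcup_{I\cap J=\emptyset}A_I\cap A_J\Big)\le\P\Big(\bigcup_IA_I\Big)^2\le\P(\lambda_1(\ell)>E)^2.
\]
Now let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:hazard}
Let $e^{\kappa E/20}\le\ell\le2e^{\kappa E/20}$ and $p(x)=\P(\lambda_1(\ell)>x)$. As $E\to\infty$, $p(E)=\ell^2e^{-\kappa E+o(E)}$ and $-p'(E)\sim\kappa p(E)$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:tail} gives $p(x)=\ell^2e^{-\kappa x+o(E)}$ for $E/2\le x\le2E$. Let $\Phi$ be the standard normal distribution function. By Ehrhard's inequality \cite{Eh}, $x\mapsto\Phi^{-1}(\P(X\le x))$ is concave whenever $X$ is a continuous convex function of a Gaussian field. The principal eigenvalue of $\Delta+\xi_\epsilon-c_\epsilon$ is such a function of $\xi_\epsilon$. Letting $\epsilon\downarrow0$ shows that $g=\Phi^{-1}(1-p)$ is concave.

The concave functions $t\mapsto g(tE)/\sqrt E$ converge on $[\frac12,2]$ to $(2\kappa(t-\frac1{10}))^{1/2}$. Hence their derivatives at $t=1$ converge as well, and $g(E)g'(E)\to\kappa$. Finally,
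\[
-\frac{p'(E)}{p(E)}=\frac{\Phi'(g(E))\,g'(E)}{1-\Phi(g(E))}\sim g(E)g'(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Part (b) is contained in Theorem~\ref{thm:bdry}. Corollary~\ref{cor:small} gives $N(E)\le e^{-\kappa E+o(E)}$. The matching lower bound follows from $N(E)\ge\P(\lambda_1(1)>E)$ and Theorem~\ref{thm:tail}. With (b) this shows that $m_L(E)\sim L^2N(E)$, uniformly in $L\ge e^{\kappa E/20}$.

For such an $L$, choose $\ell$ as in Lemma~\ref{lem:hazard} so that $k=L/\ell$ is an integer. Write $p=p(E)$ and $\cN_\ell(E)=\1_{\{\lambda_1(\ell)>E\}}+X$. Lemma~\ref{lem:BK} gives $\P(X\ne0)\le p^2$. By H\"older's inequality and Lemma~\ref{lem:count},
\begin{equation}\label{eq:X}
\E[X^2]+\E[|\xi(\1_{Q_\ell})|X]\le C\ell^4E^4p^{3/2}\le pe^{-\kappa E/5}.
\end{equation}
Hence $p\sim m_\ell(E)\sim\ell^2N(E)$. As in \eqref{eq:mu}, $-p'(E)=\E[\xi(\1_{Q_\ell});\lambda_1(\ell)>E]$. So \eqref{eq:X} and Lemma~\ref{lem:hazard} also give $-m_\ell'(E)\sim\kappa\ell^2N(E)$.

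Let $D$ be the union of the $k^2$ open tiles of side $\ell$ in $Q_L$. Theorem~\ref{thm:loc}(b) applies to $H_{Q_L}$ and $H_D$ at all relevant $y$, apart from at most $CL^2E^3/\ell$ of them. At those we use Corollary~\ref{cor:small}. By Lemma~\ref{lem:var},
\begin{equation}\label{eq:tile2}
\begin{aligned}
|m_L'(E)-k^2m_\ell'(E)|+\Var(\cN_L(E)-\cN_D(E))&\le L^2\big(\ell^{-1}e^{-\kappa E+o(E)}+e^{-cE\sqrt{\log E}}\big)\\
&\le e^{-cE}L^2N(E).
\end{aligned}
\end{equation}

Let $S$ be the number of tiles whose principal eigenvalue exceeds $E$. It is binomial with parameters $k^2$ and $p$, and $S\le\cN_D(E)\le\cN_L(E)$. Moreover $\Var(\cN_D(E)-S)\le k^2\E[X^2]$. Now (c) follows from \eqref{eq:X} and \eqref{eq:tile2}.

In particular $\Var\cN_L(E)\sim L^2N(E)$, and \eqref{eq:tile2} gives $-m_L'(E)\sim\kappa L^2N(E)$. Both relations are uniform in $L\ge e^{\kappa E/20}$. Letting $L\to\infty$ with Theorem~\ref{thm:bulk} completes the proof of (a).
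\end{proof}

\end{document}
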